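# A short proof of the criteria for weak and strong random attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crauel, Dimitroff and Scheutzow characterised the existence of random attractors by tightness conditions. There are four criteria, for weak and strong attraction of bounded and of compact sets. We prove all four by one short construction, the strong ones in their later corrected form. An estimate for the expected Hausdorff semi-distance shows that suitable pullback images of deterministic compact sets decrease up to summable errors. Their Hausdorff limit is the attractor in all four cases.

## 1. The theorem

Let $(E,d)$ be a complete separable metric space. Let $(\vartheta_t)_{t\in\mathbb R}$ be a jointly measurable, measure-preserving flow on a probability space $(\Omega,\mathscr F,P)$. Let $\varphi$ be a continuous random dynamical system over $\vartheta$. This means that $(t,\omega,x)\mapsto\varphi(t,\omega)x$ is measurable, each $\varphi(t,\omega):E\to E$ is continuous, and
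$$\varphi(0,\omega)=\mathrm{id},\qquad \varphi(t+s,\omega)=\varphi(t,\vartheta_s\omega)\circ\varphi(s,\omega)\qquad(s,t\ge0).$$
We assume neither continuity in time, ergodicity, nor local compactness.

For nonempty $X,Y\subset E$ put
$$Y^\delta=\{x:d(x,Y)\le\delta\},\qquad e(X,Y)=\min\Bigl\{1,\ \sup_{x\in X}d(x,Y)\Bigr\}.$$
The function $e$ satisfies the triangle inequality, and $e(X,Y)=0$ if and only if $X\subset\overline Y$. Hausdorff convergence $X_n\to Y$ means that both $e(X_n,Y)$ and $e(Y,X_n)$ tend to zero.

For a set-valued map $\omega\mapsto X(\omega)$, define its pullback image by
$$(\Phi_tX)(\omega)=\varphi(t,\vartheta_{-t}\omega)\,X(\vartheta_{-t}\omega).$$
Deterministic sets are regarded as constant maps. The cocycle property gives $\Phi_s\Phi_t=\Phi_{s+t}$.

A *compact random set* is a map $K$ with nonempty compact values such that $d(z,K(\cdot))$ is measurable for each $z\in E$. It *attracts* a family $\mathcal B$ of nonempty subsets of $E$ if
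$$e(\Phi_tB,K)\to0\quad\text{as }t\to\infty,\qquad\text{for every }B\in\mathcal B.$$
The attraction is *weak* if the convergence is in probability, and *strong* if it is almost sure. A weak or strong *$\mathcal B$-attractor* is a compact random set $A$ which attracts $\mathcal B$ in that sense and satisfies $\Phi_sA=A$ almost surely for each $s\ge0$. Replacing $\omega$ by $\vartheta_s\omega$ turns this identity into the usual $\varphi(s,\omega)A(\omega)=A(\vartheta_s\omega)$.

Consider the following two conditions.

**(W)** For every $\varepsilon>0$ there is a nonempty compact set $C_\varepsilon$ such that, for all $B\in\mathcal B$ and $\delta>0$, there is $T$ with
$$P\{\Phi_tB\subset C_\varepsilon^\delta\}\ge1-\varepsilon\quad\text{for all }t\ge T.$$

**(S)** The same holds with the last line replaced by
$$P\{\Phi_tB\subset C_\varepsilon^\delta\text{ for all }t\ge T\}\ge1-\varepsilon.$$

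**Theorem.** *Let $\mathcal B$ be any family of nonempty subsets of $E$ that contains all nonempty compact sets. The following are equivalent:*

*(i) $\varphi$ has a weak (respectively, strong) $\mathcal B$-attractor.*

*(ii) Condition (W) (respectively, (S)) holds.*

*(iii) Some compact random set attracts $\mathcal B$ weakly (respectively, strongly).*

*Under (ii), an attractor is given by the almost sure Hausdorff limit*
$$A=\lim_{n\to\infty}\Phi_{t_n}C_{2^{-n}}$$
*for suitable deterministic times $t_n\to\infty$.*

Take $\mathcal B$ to be the bounded sets or the compact sets. The weak version then gives Theorems 4.2 and 4.4 of [1]. These are stated with forward images, which is equivalent because $\vartheta_t$ preserves $P$.

The strong version gives Theorems 3.1 and 3.2 of [1], as corrected in [2]. There (S) is imposed only on closed sets $B$, which is equivalent by passing to closures. The uncorrected strong statements are false; see Section 5.

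## 2. Earlier proofs and what is new

**The weak criteria** are due to Crauel, Dimitroff and Scheutzow [1], who credit a Euclidean version to Dimitroff. They have been applied, for example, in [6] and [7]. To my knowledge, [1] contains the only previous proof that (W) yields an attractor on a general Polish space.

For bounded sets, that proof makes the pullback images of large balls exactly nested from a random index onwards. It then proves compactness, each invariance inclusion, and attraction by separate probability estimates.

For compact sets, exact nesting requires thickening the sets $C_\varepsilon$, and the admissible thickness depends on time. The proof therefore needs a measurability lemma for that thickness [1, Lemma 4.3] and sets of good times of nearly full Lebesgue measure. Invariance is obtained first for almost every time and then extended.

Crauel and Scheutzow [3] later proved (iii)⇒(i) in both modes for completely arbitrary families, together with the existence of a minimal attractor. For that implication their result is more general than ours. It uses locally finite closed covers and measurable hull constructions, and it assumes that a compact attracting random set is already given.

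**The strong criteria** were corrected by Crauel, Geiss and Scheutzow [2]. Their proofs use $\Omega$-limit sets, closed random hulls, and the existence theorem of [3]. The compact case also uses Crauel's comparison result for invariant sets [4, Proposition 5.2].

**What is new** here is the proof. We replace exact nesting by nesting up to summable expected errors. This has four consequences.

- Bounded and compact sets need only one construction, which uses the sets $C_\varepsilon$ themselves.
- Existence and compactness of the limit follow from one deterministic lemma.
- Invariance, for every time, follows from two triangle inequalities. No measure theory on the time axis is involved.
- The strong criteria follow from the same construction in a few lines, without $\Omega$-limit sets or hulls.

No result about attractors is quoted in the proof.

Several ingredients are borrowed. The recursive choice of times with summable errors and a growing margin comes from [1, Theorem 4.2]. Shifting an event of high probability, as in Step 5, is in the spirit of [4]. Lemma 2 is a one-sided form of the standard completeness argument for the Hausdorff metric. The necessity proof follows [1] and includes Ulam's tightness argument; compare [5, Proposition 2.15].

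## 3. Preliminaries

**Lemma 1.** *Let $s\ge0$, let $K$ have nonempty compact values, and let the maps $X_j$ have nonempty values. If $e(X_j,K)\to0$ at $\vartheta_{-s}\omega$, then $e(\Phi_sX_j,\Phi_sK)\to0$ at $\omega$. The same holds with the arguments of $e$ interchanged.*

*Proof.* Put $f=\varphi(s,\vartheta_{-s}\omega)$ and $L=K(\vartheta_{-s}\omega)$, and let $\eta>0$. Since $f$ is continuous and $L$ is compact, there is $\delta\in(0,1)$ such that $d(f(x),f(y))\le\eta$ whenever $x\in E$, $y\in L$ and $d(x,y)<\delta$. Thus $e(X,L)<\delta$ implies $e(fX,fL)\le\eta$, and $e(L,X)<\delta$ implies $e(fL,fX)\le\eta$. ∎

**Lemma 2.** *If nonempty compact sets $K_n\subset E$ satisfy $\sum_n e(K_{n+1},K_n)<\infty$, then they converge in the Hausdorff metric to a nonempty compact set.*

*Proof.* Put
$$a_n=\sum_{k\ge n}e(K_{k+1},K_k),\qquad L_n=\overline{\bigcup_{m\ge n}K_m}.$$
The triangle inequality gives $e(L_n,K_n)\le a_n\to0$. Hence $e(L_1,K_1\cup\dots\cup K_n)\to0$, so $L_1$ is totally bounded and therefore compact.

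The compact sets $L_n$ decrease to a nonempty compact set $A$, so they eventually lie in every neighbourhood of $A$. Thus $e(K_n,A)\le e(L_n,A)\to0$. Also $e(A,K_n)\le a_n\to0$. ∎

**Measurability.** For deterministic $B$, the function $d(z,\Phi_tB)$ is measurable, being an infimum over a countable dense subset of $B$. Moreover,
$$\sup_{x\in X}d(x,Y)=\sup_{z\in E}\bigl(d(z,Y)-d(z,X)\bigr),$$
and $z$ may be restricted to a countable dense set. So this quantity and $e(X,Y)$ are measurable whenever each of $X,Y$ is a compact random set or a pullback image of a deterministic set. The weak case needs nothing more.

Condition (S) involves uncountably many times. As in [2], we interpret it using the measurable projection theorem: if $S$ is Polish, the projection onto $\Omega$ of a product-measurable subset of $S\times\Omega$ belongs to the $P$-completion of $\mathscr F$. For a compact random set $K$, the formulas above show that $e(\Phi_tB,K)$ is jointly measurable in $(t,\omega)$. Hence $\sup_{t\ge T}e(\Phi_tB,K)$ is measurable for the completion, and so, in the same way, is the event in (S).

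## 4. Proof of the theorem

The implication (i)⇒(iii) is trivial.

### (ii)⇒(i)

Condition (S) implies (W) with the same compact sets. In Steps 1–4 we assume only (W). Write $D_n=C_{2^{-n}}$ for $n\ge1$.

**Step 1. The estimate.** For all $B\in\mathcal B$, $n\ge1$ and $s\ge0$,
$$\limsup_{t\to\infty}\ \mathbb E\,e(\Phi_tB,\Phi_sD_n)\le2^{-n}.\tag{1}$$

Indeed, let $t\ge s$. If $\Phi_{t-s}B\subset D_n^\delta$ at $\vartheta_{-s}\omega$, then $\Phi_tB\subset\Phi_s(D_n^\delta)$ at $\omega$. Since $e\le1$ and $\vartheta_{-s}$ preserves $P$,
$$\mathbb E\,e(\Phi_tB,\Phi_sD_n)\le P\{\Phi_{t-s}B\not\subset D_n^\delta\}+\mathbb E\,e\bigl(\Phi_s(D_n^\delta),\Phi_sD_n\bigr).$$
By (W), the first term is at most $2^{-n}$ for large $t$. The second does not depend on $t$, and tends to zero as $\delta\downarrow0$ by Lemma 1 and bounded convergence. This proves (1).

**Step 2. The construction.** We choose times $t_n\ge n$ recursively and put $K_n=\Phi_{t_n}D_n$. Start with $t_1=1$. Since $D_{n+1}\in\mathcal B$, estimate (1) lets us choose $t_{n+1}\ge n+1$ so that
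$$\mathbb E\,e(\Phi_tD_{n+1},K_n)\le2^{1-n}\qquad\text{for all }t\ge t_{n+1}-n.$$
Summing expectations gives, for each fixed $r\in\mathbb R$,
$$\sum_{n>|r|}e(\Phi_{t_{n+1}+r}D_{n+1},K_n)<\infty\qquad\text{a.s.}\tag{2}$$

For $r=0$ this is the hypothesis of Lemma 2. So, outside a null set in $\mathscr F$, the sets $K_n$ converge in the Hausdorff metric to a nonempty compact set $A$. Put $A=D_1$ on that null set. Elsewhere $d(z,A)=\lim_n d(z,K_n)$, so $A$ is a compact random set.

By (2) and the triangle inequality, for each fixed $r\in\mathbb R$,
$$e(\Phi_{t_n+r}D_n,A)\to0\qquad\text{a.s.}\tag{3}$$

**Step 3. Invariance.** Fix $s\ge0$. For $n\ge s$,
$$\begin{aligned}
e(\Phi_sA,A)&\le e(\Phi_sA,\Phi_sK_n)+e(\Phi_{t_n+s}D_n,A),\\
e(A,\Phi_sA)&\le e(A,K_n)+e(\Phi_s\Phi_{t_n-s}D_n,\Phi_sA).
\end{aligned}$$
All four terms on the right tend to zero almost surely, by $K_n\to A$, by (3) with $r=\pm s$, and by Lemma 1. Both $A$ and $\Phi_sA$ are compact, so they coincide almost surely.

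**Step 4. Weak attraction.** For $B\in\mathcal B$, estimate (1) with $s=t_n$ gives
$$\limsup_{t\to\infty}\ \mathbb E\,e(\Phi_tB,A)\le2^{-n}+\mathbb E\,e(K_n,A).$$
The right side tends to zero as $n\to\infty$, by bounded convergence. Thus $A$ is a weak $\mathcal B$-attractor.

**Step 5. Strong attraction.** Now assume (S), and fix $B\in\mathcal B$. The event
$$G_n=\Bigl\{\lim_{t\to\infty}e(\Phi_tB,D_n)=0\Bigr\}$$
is the decreasing intersection over $k$ of the events $\{\Phi_tB\subset D_n^{1/k}\text{ for all large }t\}$. Hence $P(G_n)\ge1-2^{-n}$.

If $\vartheta_{-t_n}\omega\in G_n$, Lemma 1 gives $e(\Phi_{t_n+t}B,K_n)\to0$ at $\omega$ as $t\to\infty$. At such an $\omega$,
$$\limsup_{t\to\infty}e(\Phi_tB,A)\le e(K_n,A).$$
By invariance of $P$ and the Borel–Cantelli lemma, this inequality almost surely holds for all large $n$. Letting $n\to\infty$ shows that $A$ attracts $B$ strongly.

### (iii)⇒(ii)

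Let $K$ be the attracting compact random set, and let $\varepsilon>0$. Take a dense sequence $(x_j)$ in $E$ and put $F_m=\{x_1,\dots,x_m\}$. For each $k\ge1$, compactness of $K(\omega)$ shows that the events $\{K\subset F_m^{1/k}\}$ increase to $\Omega$ as $m\to\infty$. Choose $m_k$ with
$$P\{K\not\subset F_{m_k}^{1/k}\}\le\varepsilon2^{-k-1},$$
and put $C_\varepsilon=\bigcap_kF_{m_k}^{1/k}$. This set contains $x_1$, and it is closed and totally bounded, hence compact. It satisfies $P\{K\not\subset C_\varepsilon\}\le\varepsilon/2$.

Let $B\in\mathcal B$. It suffices to consider $\delta\in(0,1)$. If $K\subset C_\varepsilon$ and $e(\Phi_tB,K)\le\delta$, then $\Phi_tB\subset C_\varepsilon^\delta$.

Under weak attraction, $P\{e(\Phi_tB,K)>\delta\}\le\varepsilon/2$ for all large $t$, which gives (W). Under strong attraction, $P\{\sup_{t\ge T}e(\Phi_tB,K)>\delta\}\le\varepsilon/2$ for large $T$, which gives (S). ∎

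## 5. Remarks on the formulation

**The correction is necessary.** In the 2008 arXiv text of [1], the strong condition is written as
$$P\Bigl\{B\subset\bigcup_{s\ge0}\bigcap_{t\ge s}\varphi(t,\vartheta_{-t}\omega)^{-1}(C_\varepsilon^\delta)\Bigr\}\ge1-\varepsilon.\tag{4}$$
This allows the entrance time to depend on the point of $B$. The counterexample in [2] addresses a differently worded condition, so we give one for (4).

Let $\Omega$ be a single point. Identify $\mathbb R\cup\{\infty\}$ with a round circle, carrying the flow $x\mapsto x+t$ that fixes $\infty$. Form $E$ by gluing countably many copies of this circle at $\infty$. The distance between points in different copies is the sum of their distances to $\infty$. Then $E$ is complete and separable, and the flow is continuous.

Every orbit converges to $\infty$, so (4) holds for every $B$ with $C_\varepsilon=\{\infty\}$. Now let $B$ consist of $\infty$ and, for each $n$, the point $-n$ of the $n$th copy. This set is compact. Its image at time $n$ contains the point $0$ of the $n$th copy. These points are at a fixed positive distance from one another, so no compact set attracts $B$. Thus (4) is insufficient both for compact sets and for bounded sets.

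**Graph-measurable sets.** In [2], the set $K$ in (iii) is only required to have a measurable graph and almost surely compact sections. This is covered. The sections are almost surely nonempty because $K$ attracts points. By the projection theorem, each $d(x_j,K)$ is measurable for the completion, where $(x_j)$ is dense in $E$. Redefining $K$ as $\{x_1\}$ on one null set in $\mathscr F$ therefore makes it a compact random set.

**The metric.** For fixed $\mathcal B$, conditions (i)–(iii) depend only on the topology of $E$. For compact $K$, the sets $K^\delta$ form a neighbourhood base of $K$ in every compatible metric. Convergence in probability can be tested through almost surely convergent subsequences. Measurability of all $d(z,K)$ amounts to measurability of $\{K\cap U\ne\emptyset\}$ for all open $U$. So the theorem also holds for an incomplete compatible metric on a Polish space: fix $\mathcal B$ first, then pass to a complete metric.

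**Time.** The proof works unchanged in discrete time, with $r,s,t$ integers. The weak case uses measurability only at each fixed time. It therefore remains valid without the joint measurability used in the proof of [1, Theorem 4.4].

## References

[1] H. Crauel, G. Dimitroff, M. Scheutzow, *Criteria for strong and weak random attractors*, J. Dynam. Differential Equations 21 (2009), 233–247. arXiv:0809.2719.

[2] H. Crauel, S. Geiss, M. Scheutzow, *Correction to: Criteria for strong and weak random attractors*, arXiv:2309.00571 (2023).

[3] H. Crauel, M. Scheutzow, *Minimal random attractors*, J. Differential Equations 265 (2018), 702–718. arXiv:1712.08692.

[4] H. Crauel, *Global random attractors are uniquely determined by attracting deterministic compact sets*, Ann. Mat. Pura Appl. (4) 176 (1999), 57–72.

[5] H. Crauel, *Random Probability Measures on Polish Spaces*, Stochastics Monographs 11, Taylor & Francis, London, 2002.

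[6] M. Leimbach, J. C. Mattingly, M. Scheutzow, *Noise-induced strong stabilization*, arXiv:2009.10573 (2020).

[7] D. Chemnitz, M. Engel, M. Scheutzow, *Stochastic flows with strong shear – Part I: Strong completeness and set attractors*, arXiv:2610.06321 (2026).
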